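\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Eb}{\overline{\mathbb E}}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\iso}{\mathrm{iso}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Curves in the tetrablock and von Neumann's inequality]
{Curves in the tetrablock and the best constant in von Neumann's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T=(T_1,T_2,T_3)$ be a commuting triple having the closed tetrablock as a spectral set. Suppose that $T_3^k\to0$ strongly and that $I-T_3^*T_3$ has finite rank $n$. S.~Pal proved that $T$ satisfies von Neumann's inequality on an algebraic curve if its fundamental operators obey two commutation relations. We remove these relations. For every $\eps>0$ there is a curve $\Omega$ of the same form such that
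\[
\|p(T)\|\le(1+\eps)\max_{x\in\Omega}|p(x)|
\]
for all polynomials $p$, and we determine when $\Omega$ can be chosen to be a distinguished variety. For matrix-valued polynomials the constant is $1+\eps$ times the best constant on the whole tetrablock. We also give a version without the condition $T_3^k\to0$. The result is sharp. One may take $\eps=0$ when $n\le2$, but not for an explicit triple of $3\times3$ matrices, and not even for every triple of matrices that has a normal boundary dilation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent The tetrablock is the domain
\[
\E=\{x\in\C^3:\ 1-zx_1-wx_2+zwx_3\neq0\ \text{ for all } z,w\in\overline\D\}.
\]
Abouhajar, White and Young \cite{awy} introduced it to study a problem of $\mu$-synthesis. For a $2\times2$ matrix $A$, put $\pi(A)=(a_{11},a_{22},\det A)$. We rely on the following facts from \cite{awy}.

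\begin{thm}\label{awythm}
For $x\in\C^3$ the following are equivalent.
\begin{enumerate}
\item $x\in\E$.
\item $x=\pi(A)$ for some $A$ with $\|A\|<1$, which may be taken symmetric.
\item $|x_3|<1$, $x_1=\beta_1+\bar\beta_2x_3$ and $x_2=\beta_2+\bar\beta_1x_3$, where $|\beta_1|+|\beta_2|<1$.
\end{enumerate}
The same holds for $\Eb$ with non-strict inequalities. The set $\Eb$ is polynomially convex, and its Shilov boundary is
\[
b\E=\pi(U(2))=\{x\in\Eb:|x_3|=1\}=\{(\zeta,\bar\zeta z,z):\ |\zeta|\le1,\ |z|=1\}.
\]
\end{thm}

A \emph{distinguished variety} is the intersection of $\E$ with an algebraic set, provided that the closure of this intersection meets $\partial\E$ only in $b\E$. Pal \cite[Theorem 4.5]{pal} showed that distinguished varieties are one-dimensional and arise from pairs of matrix pencils, as follows.

\begin{defn}
Let $B_1,B_2$ be square matrices of the same order with
\[
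[B_1,B_2]=0,\qquad [B_1^*,B_1]=[B_2^*,B_2],\qquad \|B_1^*+zB_2\|\le1\quad(z\in\T).
\]
The \emph{pencil curve} $\Omega_B$ is the set of $x\in\C^3$ such that $|x_3|\le1$ and $(x_1,x_2)$ is a joint eigenvalue of $B_1^*+x_3B_2$ and $B_2^*+x_3B_1$. It is contained in $\Eb$. We call it \emph{distinguished} if $\Omega_B\cap\partial\E\subseteq b\E$.
\end{defn}

We write $\PP=\C[x_1,x_2,x_3]$, and $\|P\|_X=\sup_{x\in X}\|P(x)\|$ for $P\in M_m(\PP)$.

\begin{defn}
For a commuting triple $T$ of operators on a Hilbert space $\HH$, put
\[
K_m(T)=\sup\{\|P(T)\|:\ P\in M_m(\PP),\ \|P\|_\E\le1\}.
\]
The triple is an \emph{$\E$-contraction} if $K_1(T)=1$. An \emph{$\E$-unitary} is a commuting normal triple with joint spectrum in $b\E$. An \emph{$\E$-isometry} is the restriction of an $\E$-unitary to an invariant subspace.
\end{defn}

By Arveson's theorem \cite{arveson}, $T$ dilates to an $\E$-unitary if and only if $K_m(T)=1$ for all $m$. For a contraction $C$, let $D_C=(I-C^*C)^{1/2}$ and $\mathcal D_C=\overline{\operatorname{Ran}}\,D_C$. Bhattacharyya \cite{tirtha} associated with each $\E$-contraction its \emph{fundamental operators}. These are the unique operators $A_1,A_2$ on $\mathcal D_{T_3}$ such that
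\begin{equation}\label{fund}
T_1-T_2^*T_3=D_{T_3}A_1D_{T_3},\qquad T_2-T_1^*T_3=D_{T_3}A_2D_{T_3}.
\end{equation}

Agler and McCarthy \cite{AM} discovered that two commuting contractive matrices without unimodular eigenvalues satisfy von Neumann's inequality on a distinguished variety of the bidisc. See \cite{DS} for operators with finite defects and \cite{PS} for the symmetrized bidisc. The counterpart for the tetrablock is \cite[Theorem 6.1]{pal}. It assumes that $T$ is an $\E$-contraction with $T_3^k\to0$ strongly, $\dim\mathcal D_{T_3}<\infty$, and
\begin{equation}\label{comm}
[A_1,A_2]=0,\qquad[A_1^*,A_1]=[A_2^*,A_2].
\end{equation}
Its conclusion is that $\|P(T)\|\le\|P\|_\Omega$ for all matrix-valued polynomials, where $\Omega$ is a pencil curve made from $A_1$ and $A_2$. That paper ends by asking whether a larger class of $\E$-contractions satisfies an inequality of this type.

The relations \eqref{comm} are a real restriction. They characterize the triples that dilate on the minimal dilation space of $T_3$ \cite{BS2,pal2}, and they are not necessary for the existence of a dilation \cite{BS1}. Moreover, Mandal and Ray \cite{MR} have recently found $\E$-contractions consisting of nilpotent matrices for which $K_m(T)>1$ for some $m$. To our knowledge, no inequality on curves has been available for general fundamental operators.\\

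Our first main result, Theorem \ref{main}, dispenses with \eqref{comm}. If $T$ is any $\E$-contraction with $T_3^k\to0$ strongly and $\dim\mathcal D_{T_3}<\infty$, then $\sup_mK_m(T)<\infty$, and for each $\eps>0$ there is a pencil curve $\Omega$ such that
\begin{equation}\label{mainineq}
\|P(T)\|\le(1+\eps)\,K_m(T)\,\|P\|_{\Omega\cap b\E}\qquad(m\ge1,\ P\in M_m(\PP)).
\end{equation}
For scalar polynomials the constant is $1+\eps$. No subset of $\Eb$ can give a constant smaller than $K_m(T)$. We also find the exact condition under which $\Omega$ can be chosen distinguished. Theorem \ref{general} removes the assumption $T_3^k\to0$ as well. It shows that the restriction of $T$ to the subspace where all powers of $T_3$ are isometric is the only obstruction to the scalar inequality.

It is natural to ask whether one can take $\eps=0$. Our second group of results answers this. Theorem \ref{ranktwo} shows that one can when $\dim\mathcal D_{T_3}\le2$. Theorem \ref{three} gives an $\E$-contraction of $3\times3$ matrices for which no algebraic curve is a spectral set. Theorem \ref{dilatable} shows that this can happen even for matrices that dilate to an $\E$-unitary. Thus the factor $1+\eps$ is necessary, and the exact theorem of Agler and McCarthy does not extend to the tetrablock.\\

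Section 2 contains preliminaries. In section 3 we show that finite interpolation problems on $\E$ are determined, up to a factor $1+\eps$, by pencil curves. In section 4 we extract a pencil curve from arbitrary fundamental operators, and show that it controls $T$ up to a finite-dimensional error. Section 5 combines these two facts without loss in the constant. Section 6 deals with the case $\eps=0$.

\section{Preliminary results about pencil curves and $\E$-contractions}

\noindent Put $\lambda\cdot x=(\lambda x_1,\lambda x_2,\lambda^2x_3)$, so that $\lambda\cdot\pi(A)=\pi(\lambda A)$ and $\lambda\cdot\Eb\subseteq\E$ for $|\lambda|<1$. Let $A(\E)$ be the algebra of functions continuous on $\Eb$ and holomorphic on $\E$. Expanding $f(\lambda\cdot x)$ in powers of $\lambda$ shows that $\PP$ is dense in $A(\E)$. Hence $f(T)$ is defined for $f\in A(\E)$ and every $\E$-contraction $T$. Operators on $\HH$ act diagonally on $\HH^m$, and $\omega(\cdot)$ denotes the numerical radius.

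\begin{thm}[{\cite[Theorems 3.5, 5.4, 5.7]{tirtha}}]\label{known}
\leavevmode
\begin{enumerate}
\item Fundamental operators satisfy $\omega(A_1+zA_2)\le1$ for $z\in\T$. Equivalently, $\omega(A_1^*+zA_2)\le1$ for $z\in\T$.
\item A commuting triple $U$ is an $\E$-unitary if and only if $U_3$ is unitary, $\|U_2\|\le1$ and $U_1=U_2^*U_3$.
\item An $\E$-contraction whose third entry is an isometry is an $\E$-isometry.
\end{enumerate}
\end{thm}

\subsection{Pencil curves}
Let $V_B$ be the triple of multiplications by $B_1^*+zB_2$, $B_2^*+zB_1$ and $z$ on the vector-valued Hardy space. By \cite[Theorem 3.6]{pal}, $V_B$ is an $\E$-isometry, and every $\E$-isometry whose third entry is a shift of finite multiplicity is unitarily equivalent to some $V_B$. The two pencils commute and are normal on $\T$. Together with the maximum principle, this gives
\begin{equation}\label{VB}
\|P(V_B)\|=\|P\|_{\Omega_B\cap b\E}=\|P\|_{\Omega_B}.
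\end{equation}
We allow matrices of order zero, with $\|P\|_\emptyset=0$. Finite unions and complex conjugates of pencil curves are pencil curves. Dropping the condition $|x_3|\le1$ from the definition gives an algebraic curve $Z_B$, with equations
\[
\det\big(t_1(B_1^*+x_3B_2-x_1)+t_2(B_2^*+x_3B_1-x_2)\big)=0\qquad(t_1,t_2\in\C).
\]
Joint eigenvalues of commuting matrices vary continuously. So a distinguished pencil curve is the closure of the distinguished variety $Z_B\cap\E$.

An \emph{inner disc} is a map $\gamma=\pi\circ\Gamma$, where $\Gamma$ is a rational inner $2\times2$ function with non-constant determinant. Multiplication by $\gamma$ on $H^2$ is an $\E$-isometry of the kind just described. Hence there is a pencil curve $\Omega$ with $\|P\|_\Omega=\|P\circ\gamma\|_\D$ for all $P$. We refer to it as the curve of $\gamma$.

\subsection{Boundary discs}
For $|\beta_1|+|\beta_2|\le1$, the set
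\[
\Delta_\beta=\{(\beta_1+\bar\beta_2z,\ \beta_2+\bar\beta_1z,\ z):|z|\le1\}
\]
is a pencil curve of order one. We call it a \emph{boundary disc} if $|\beta_1|+|\beta_2|=1$.

\begin{lem}\label{peak}
The boundary discs cover $\partial\E$. For each of them there is $g_\beta\in A(\E)$ with $g_\beta=1$ on $\Delta_\beta$ and $|g_\beta|<1$ on $\Eb\setminus\Delta_\beta$.
\end{lem}

\begin{proof}
Choose a unit vector $u$ with $u_i^2=\bar\beta_i$, and put $w=(-u_2,u_1)^t$. A symmetric contraction $A$ satisfies $u^tAu=1$ if and only if $A=\bar u\bar u^t+zww^t$ with $|z|\le1$. The images of these matrices under $\pi$ form $\Delta_\beta$. By Takagi's factorization, every symmetric matrix of norm one has this form for some unit vector $u$. This proves the first assertion.

For $x\in\Eb$, let $A$ and $A'$ be the two symmetric matrices with image $x$. They differ only in the sign of the off-diagonal entry, and both are contractions. Put
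\[
h(x)=(1-u^tAu)^{1/4}(1-u^tA'u)^{1/4}.
\]
This expression is symmetric in $A$ and $A'$, so $h\in A(\E)$. It vanishes exactly on $\Delta_\beta$, and $|\arg h|\le\pi/4$ elsewhere. Take $g_\beta=e^{-h}$.
\end{proof}

For an $\E$-contraction $T$ and a boundary disc $\Delta_\beta$, let $\HH_\beta(T)=\ker(I-g_\beta(T))$.

\begin{lem}\label{faces}
\leavevmode
\begin{enumerate}
\item The space $\HH_\beta(T)$ reduces $T$. It is the largest invariant subspace on which
\begin{equation}\label{facerel}
T_1=\beta_1+\bar\beta_2T_3,\qquad T_2=\beta_2+\bar\beta_1T_3.
\end{equation}
On it, $\|P(T)\|\le\|P\|_{\Delta_\beta}$ for all matrix-valued polynomials $P$.
\item If $\HH_\beta(T)=0$, there are $e_k\in A(\E)$ with $|e_k|\le1$, $e_k=0$ on $\Delta_\beta$, and $e_k(T)\to I$ strongly.
\item Every pencil curve is the union of a distinguished pencil curve and finitely many boundary discs.
\end{enumerate}
\end{lem}

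\begin{proof}
(1) The contraction $g_\beta(T)$ and its adjoint have the same fixed vectors, so $\HH_\beta(T)$ reduces $T$. On this space $\|p(T)\|\le\lim_k\|pg_\beta^k\|_\E=\|p\|_{\Delta_\beta}$, which gives \eqref{facerel}. Conversely, on an invariant subspace where \eqref{facerel} holds, the matrix-valued von Neumann inequality for $T_3$ gives the stated bound. In particular $g_\beta(T)=I$ there.

(2) Take $e_k=((1-g_\beta)/2)^{1/k}$. Then $e_k(1-g_\beta)\to1-g_\beta$ uniformly, and $I-g_\beta(T)$ has dense range.

(3) Suppose that $x\in\Omega_B\cap\partial\E$ and $|x_3|<1$, and let $x\in\Delta_\beta$. Since $\bar x$ is a joint eigenvalue of $V_B^*$, we have $\HH_\beta(V_B)\ne0$. This reducing subspace has the form $H^2(\mathcal F)$, where $\mathcal F$ reduces $B_1$ and $B_2$. By \eqref{facerel}, $B_i=\bar\beta_iI$ on $\mathcal F$. Split off this summand and use induction on the order.
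\end{proof}

\subsection{The asymptotic part of an $\E$-contraction}
Let $T$ be an $\E$-contraction, and let $Q$ be the strong limit of the increasing sequence $I-T_3^{*k}T_3^k$. Put
\[
|h|_0=\|Q^{1/2}h\|,\qquad|h|_1=\lim_k\|T_3^kh\|,\qquad\text{so that}\quad\|h\|^2=|h|_0^2+|h|_1^2.
\]
We have $|P(T)h|_1\le\|P(T)\|\,|h|_1$. Hence $T$ induces an $\E$-contraction $T^{(1)}$ on the Hausdorff completion $\HH^{(1)}$ of $(\HH,|\cdot|_1)$; compare \cite{BS2}. By Theorem \ref{known}(3) it extends to an $\E$-unitary $U$. Restrict $U$ to the reducing subspace $\bigvee_kU_3^{*k}\HH^{(1)}$, and let $\Sigma\subseteq b\E$ be its joint spectrum there. Then
\begin{equation}\label{Sigma}
\|P\|_\Sigma=\|P(T^{(1)})\|\le\|P(T)\|.
\end{equation}
The other seminorm needs an argument. We adapt the averaging of inner functions that underlies Fisher's theorem \cite{fisher}.

\begin{lem}\label{stable}
If $F\in M_m(\PP)$, $\|F\|_\E\le1$ and $h\in\HH^m$, then
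\[
|F(T)h|_0^2\le|h|_0^2+(K_m(T)^2-1)\|h\|^2.
\]
\end{lem}

\begin{proof}
We may assume that $\|F\|_\E<1$. On $b\E$, put $E_1=(I-FF^*)^{1/2}$ and $E_2=(I-F^*F)^{1/2}$. For $|t|=1$, the matrix $F+tE_1(I+tF^*)^{-1}E_2$ is unitary. Approximate $E_i$ uniformly by matrix polynomials $\tilde E_i$ in $x$ and $\bar x$. On $b\E$ we have $x_3\bar x_1=x_2$, $x_3\bar x_2=x_1$ and $x_3\bar x_3=1$. So for large $j$, the functions $x_3^j\tilde E_i$ and $x_3^jF^*$ agree on $b\E$ with holomorphic polynomials. Therefore
\[
G_t=F+t\,(x_3^j\tilde E_1)(I+tx_3^{2j}F^*)^{-1}(x_3^j\tilde E_2)\qquad(t\in\T)
\]
defines an element of $M_m(A(\E))$, the inverse being given by a Neumann series. The mean of $G_t$ over $t\in\T$ is $F$.

Given $\delta\in(0,1)$, we can arrange that all values of all $G_t$ on $b\E$ are within $\delta$ of unitary matrices. Since $T^{(1)}$ is an $\E$-isometry, $|G_t(T)h|_1\ge(1-\delta)|h|_1$. Hence
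\[
|G_t(T)h|_0^2\le(1+\delta)^2K_m(T)^2\|h\|^2-(1-\delta)^2|h|_1^2.
\]
Average over $t$ and let $\delta\to0$.
\end{proof}

\section{Interpolation from curves in the tetrablock}

\noindent For an ideal $\mathcal I\subseteq\PP$ and $P\in M_m(\PP)$, put
\[
\|P\|_{\mathcal I}=\inf\{\|F\|_\E:\ F\in M_m(\PP),\ F-P\in M_m(\mathcal I)\}.
\]
We show that a single curve almost controls this seminorm when $\mathcal I$ has finite codimension.

\begin{lem}\label{jets}
Let $a\in\E$ and $s\ge1$. There are $r\in(0,1)$ and finitely many inner discs $\gamma_j(\lambda)=\pi(\lambda\Gamma_j(\lambda))$, with $\Gamma_j$ rational inner, that have the following property. If $p\in\PP$ and every $p\circ\gamma_j$ vanishes to order $s$ at $r$, then $p$ vanishes to order $s$ at $a$.
\end{lem}

\begin{proof}
Write $a=\pi(A)$ with $\|A\|<r<1$. If $A$ is diagonal, a small change of one off-diagonal entry leaves $\pi(A)$ unchanged. So we may assume that $A$ is not diagonal, and then $d\pi_A$ is surjective. Let $S=A/r$. For $U\in U(2)$, put
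\[
\Gamma_U(\lambda)=S+D_{S^*}Z(I+S^*Z)^{-1}D_S,\qquad Z=\frac{\lambda-r}{1-r\lambda}\,U.
\]
This function is rational inner. The disc $\gamma_U=\pi(\lambda\Gamma_U)$ satisfies
\[
\gamma_U(r)=a,\qquad\gamma_U'(r)=d\pi_A\Big(S+\frac r{1-r^2}D_{S^*}UD_S\Big).
\]
Since $U(2)$ is Zariski dense in $M_2(\C)$, these derivatives are Zariski dense in $\C^3$. Choose finitely many of them such that no non-zero polynomial of degree less than $s$ vanishes at all of them. Now consider the lowest non-zero homogeneous term of $p$ at $a$.
\end{proof}

\begin{prop}\label{interp}
Let $\mathcal I\subseteq\PP$ be an ideal of finite codimension, and let $\eps>0$. There is a pencil curve $\Omega$ such that $\|P\|_{\mathcal I}\le(1+\eps)\|P\|_\Omega$ for all $m$ and all $P\in M_m(\PP)$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Suppose that all zeros of $\mathcal I$ lie in $\E$. For some $s$, the ideal contains every polynomial that vanishes to order $s$ at these zeros. Apply Lemma \ref{jets} at each zero, obtaining discs $\gamma_j$ and points $r_j$. By linear algebra there are polynomials $e_{jt}$ such that
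\begin{equation}\label{repr}
p-\sum_j\sum_{t<s}(p\circ\gamma_j)^{(t)}(r_j)\,e_{jt}\in\mathcal I\qquad(p\in\PP).
\end{equation}

Let $N\ge2$ and $0<\delta<1$. Write $P(\lambda\cdot x)=\sum_k\lambda^kP_k(x)$. By compactness there is a finite set $\Xi\subseteq b\E$ such that $\|q\|_\E\le(1+\delta)\|q\|_\Xi$ for every polynomial $q$ of degree at most $N$. The same inequality then holds for matrix-valued $q$. Let $\Omega$ be the union of the curves of the $\gamma_j$ and of the inner discs $\lambda\mapsto\lambda\cdot\xi$, $\xi\in\Xi$.

Suppose that $\|P\|_\Omega\le1$, and put $S_N=\sum_{k\le N}(1-k/N)P_k$. By the theorems of Cauchy and Fej\'er, $P_k$ and $S_N$ have norm at most one on $\Xi$. Therefore
\[
\|P_k\|_\E\le2\quad(k\le N),\qquad\|S_N\|_\E\le1+\delta.
\]
The function $G_j=(P-S_N)\circ\gamma_j$ is bounded by $3$ on $\D$. Since $P_k\circ\gamma_j$ vanishes to order $k$ at $0$, the $t$-th Taylor coefficient of $G_j$ has norm at most
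\[
\sum_{k\le t}\frac{2k}N=\frac{t(t+1)}N\qquad(t\le N).
\]
For $t>N$ the same bound holds because it exceeds $3$. Hence $\|G_j^{(t)}(r_j)\|\le c/N$ for $t<s$, where $c$ depends only on $s$ and the $r_j$. By \eqref{repr}, the polynomial
\[
F=S_N+\sum_{j}\sum_{t<s}G_j^{(t)}(r_j)\,e_{jt}
\]
is congruent to $P$ modulo $M_m(\mathcal I)$. It has norm at most $1+\eps$ if $N$ is large and $\delta$ is small, and these choices do not depend on $m$ or $P$.\\

\noindent\textbf{Step 2.} Let $\mathcal I$ be arbitrary. By the Blecher--Ruan--Sinclair theorem \cite{BRS}, the quotient $A(\E)/\overline{\mathcal I}$ has a unital completely isometric representation on a Hilbert space. So there is a commuting triple $R$ with $\|P(R)\|=\|P\|_{\mathcal I}$ for all matrix-valued $P$.

Choose boundary discs $\Delta_1,\dots,\Delta_l$ that cover the zeros of $\mathcal I$ in $\partial\E$. Use Lemma \ref{faces}(1) to split off the corresponding summands one after another. We obtain
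\[
R=R^0\oplus R^1\oplus\dots\oplus R^l,\qquad\|P(R^i)\|\le\|P\|_{\Delta_i}\quad(i\ge1),
\]
where $R^0$ has no joint eigenvalue on any $\Delta_i$. The annihilator $\mathcal I_0$ of $R^0$ contains $\mathcal I$, so it has finite codimension and its zeros are joint eigenvalues of $R^0$. These lie in $\Eb$ by polynomial convexity, and hence in $\E$. Since $\|P(R^0)\|\le\|P\|_{\mathcal I_0}$, it suffices to apply Step 1 to $\mathcal I_0$ and add the discs $\Delta_i$ to the resulting curve.
\end{proof}

\section{The curve determined by the fundamental operators}

\noindent Throughout this section, $T$ is an $\E$-contraction on $\HH$ with $T_3^k\to0$ strongly and $\dim\mathcal D_{T_3}=n<\infty$. We write
\[
W=T^*,\qquad C=W_3,\qquad\varphi(z)=A_1^*+zA_2,\qquad\psi(z)=A_2^*+zA_1.
\]
We recall the functional model of Sau \cite{sau}, which does not require \eqref{comm}. The equations \eqref{fund} give
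\[
D_{T_3}T_1=A_1D_{T_3}+A_2^*D_{T_3}T_3,\qquad D_{T_3}T_2=A_2D_{T_3}+A_1^*D_{T_3}T_3,
\]
as one checks by multiplying on the left by $D_{T_3}$. Use the isometry $h\mapsto\sum_kz^kD_{T_3}T_3^kh$ to regard $\HH$ as a subspace of $H^2(\C^n)$. The two identities show that $\NN=H^2(\C^n)\ominus\HH$ is invariant under $M_\varphi,M_\psi,M_z$, and that $W$ is the compression of this triple to $\HH$. The multipliers $\varphi$ and $\psi$ need not commute. However, $W_1$ and $W_2$ commute, so
\begin{equation}\label{commutator}
[\varphi,\psi]H^2(\C^n)\subseteq\NN.
\end{equation}

The operators $I-C^lC^{*l}$ have finite rank. So does $D_{b(C)}$, for every finite Blaschke product $b$. Indeed, $\|D_{b(C)}h\|=\|P_\NN(bh)\|$, and $P_\NN(bh)$ lies in $\NN\ominus b\NN$, which is finite-dimensional by the Beurling--Lax theorem.

By the Cayley--Hamilton theorem, the polynomials
\[
\chi_1(x)=\det(x_1-\varphi(x_3)),\qquad\chi_2(x)=\det(x_2-\psi(x_3))
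\]
annihilate $W$.

\begin{prop}\label{curve}
There are a pencil curve $\Omega_0$, on which $\chi_1$ and $\chi_2$ vanish, and a finite Blaschke product $b$ such that
\begin{equation}\label{bineq}
\|P(W)\,b(C)\|\le\|P\|_{\Omega_0}
\end{equation}
for all matrix-valued polynomials $P$.
\end{prop}

\begin{proof}
The $\C[z]$-module $\mathcal L=\NN\cap\C[z]^n$ is free. Let $L(z)$ be a polynomial matrix whose columns form a basis of it. The module is invariant under $\varphi$ and $\psi$, and by \eqref{commutator} it contains the columns of $[\varphi,\psi]$. Thus $\operatorname{Ran}L(z)$ is invariant under $\varphi(z)$ and $\psi(z)$, and contains the range of their commutator.

On $\T$ we have $\psi=z\varphi^*$, so $\operatorname{Ran}L(z)$ reduces both matrices. For all but finitely many $z\in\T$, the projection onto its orthogonal complement is
\[
E(z)=I-L(L^*L)^{-1}L^*.
\]
If $\mathcal L=0$, we take $E=I$. On $\operatorname{Ran}E(z)$ the matrices $\varphi(z)$ and $\psi(z)$ commute, and so they are normal. They are then contractions there, by Theorem \ref{known}(1). By Theorem \ref{known}(2), multiplication by $(\varphi,\psi,z)$ on $EL^2(\C^n)$ is an $\E$-unitary.

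Let $V$ be its restriction to the invariant subspace
\[
\mathcal M=\{f\in H^2(\C^n):Ef=f\}.
\]
Since $V_3$ is a shift of multiplicity at most $n$, there is a pencil curve $\Omega_0$ with $\|P(V)\|=\|P\|_{\Omega_0}$. The polynomials $\chi_i$ annihilate $V$, so they vanish on $\Omega_0$. The map $P_\HH|_{\mathcal M}$ intertwines $V$ with $W$.

On $\T$, the matrix $(L^*L)^{-1}L^*$ is a rational function of $z$. Choose a non-zero polynomial $d$ that clears its denominators. Write $d=bo$, where $b$ is a finite Blaschke product and $o$ is a polynomial without zeros in $\D$. Let $h\in\HH$ and $g=b(I-E)h$. Then $og\in LH^2\subseteq\NN$. As $\rho\uparrow1$, the functions $o(z)/o(\rho z)$ tend to $1$ boundedly almost everywhere on $\T$. Hence $g\in\NN$.

It follows that $bEh=bh-g$ belongs to $\mathcal M$, and that $P_\HH(bEh)=b(C)h$. Applying this to each coordinate of $h\in\HH^m$, we get
\[
P(W)b(C)h=P_\HH P(V)(bEh).
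\]
Since $\|bEh\|\le\|h\|$, this proves \eqref{bineq}.
\end{proof}

Write $b=b_1/b_2$ with polynomials $b_1,b_2$, where $b_2$ has no zeros in $\overline\D$. The ideals
\[
\mathcal I_N=\big(\chi_1,\ \chi_2,\ x_3^Nb_1(x_3)\big)\qquad(N\ge0)
\]
have finite codimension, because $\chi_i$ is monic in $x_i$.

\begin{cor}\label{ideal}
\leavevmode
\begin{enumerate}
\item If $P\in M_m(\mathcal I_N)$, then $P(W)=C^NG$ with $\|G\|\le\|P\|_{\Omega_0}$.
\item $\sup_mK_m(W)<\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Modulo $\chi_1$ and $\chi_2$ we have $P=x_3^Nb_1R$. Take $G=(b_2R)(W)\,b(C)$. Since $\|b_2R\|=\|P\|$ pointwise on $\Omega_0\cap b\E$, the bound follows from \eqref{bineq} and \eqref{VB}.

(2) The closure $\overline{\mathcal I_0}$ has finite codimension in $A(\E)$. So there are finitely many bounded functionals $\ell_i$ and polynomials $e_i$ such that $f-\sum_i\ell_i(f)e_i\in\overline{\mathcal I_0}$ for all $f\in A(\E)$. By (1), the functional calculus is completely contractive on $\overline{\mathcal I_0}$. Bounded functionals are completely bounded with the same norm. Hence $K_m(W)\le1+2\sum_i\|\ell_i\|\,\|e_i\|_\E$ for every $m$.
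\end{proof}

\section{A von Neumann type inequality for arbitrary fundamental operators}

\begin{thm}\label{main}
Let $T$ be an $\E$-contraction such that $T_3^k\to0$ strongly and $\dim\mathcal D_{T_3}<\infty$. Then $\sup_mK_m(T)<\infty$, and for every $\eps>0$ there is a pencil curve $\Omega$ for which \eqref{mainineq} holds. In particular,
\[
\|p(T)\|\le(1+\eps)\max_{x\in\Omega\cap b\E}|p(x)|\qquad(p\in\PP).
\]
The curve can be chosen distinguished if and only if $\HH_\beta(T)=0$ for every boundary disc. This condition holds if $\omega(A_1+zA_2)<1$ for all $z\in\T$.
\end{thm}

\begin{proof}
We keep the notation of section 4. We have $P(T)^*=P^\#(W)$, where $P^\#(x)=P(\bar x)^*$. Hence $K_m(T)=K_m(W)$, and $K=\sup_mK_m(T)$ is finite by Corollary \ref{ideal}. Conjugates of pencil curves are pencil curves, so it suffices to prove the inequality for $W$. Let
\[
Q_k=I-C^{*k}C^k,\qquad Q=\lim_kQ_k.
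\]
Each $Q_k$ has finite rank. Fix $0<\delta<1$.\\

\noindent\textbf{Step 1. Choice of the curve.} Since $C^{*k}\to0$ strongly, $\|SC^k\|\to0$ for every operator $S$ of finite rank. Choose $k_0\ge1$ such that $\|D_{b(C)}C^k\|\le\delta$ for all $k\ge k_0$. Given $k_i$, choose in turn:
\begin{enumerate}
\item[(a)] an integer $l_i$ with $\|Q_{k_i}^{1/2}C^{l_i}\|\le\delta$;
\item[(b)] a finite rank projection $R_i$ whose range contains that of $I-C^{l_i}C^{*l_i}$, with $\|[R_i,Q^{1/2}]\|\le\delta$;
\item[(c)] an integer $k_{i+1}>k_i$ with $\|R_i(Q^{1/2}-Q_{k_{i+1}}^{1/2})\|\le\delta$.
\end{enumerate}
For (b), approximate $Q^{1/2}$ within $\delta/2$ by a self-adjoint operator with finite spectrum. Then project onto the smallest invariant subspace of that operator which contains the given range. For (c), use the strong convergence of $Q_k^{1/2}$ to $Q^{1/2}$.

Fix an integer $J\ge1/\delta$, and put $N=\max_{i<J}l_i$. By Proposition \ref{interp} there is a pencil curve $\Omega\supseteq\Omega_0$ such that $\|P\|_{\mathcal I_N}\le(1+\delta)\|P\|_\Omega$ for all matrix-valued $P$.\\

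\noindent\textbf{Step 2. The estimate.} Let $P\in M_m(\PP)$ satisfy $(1+\delta)\|P\|_\Omega<1$. Choose $F$ with $\|F\|_\E\le1$ and $P-F\in M_m(\mathcal I_N)$. Put $X=P(W)$ and $Y=F(W)$. By Corollary \ref{ideal},
\begin{equation}\label{XY}
X=Y+C^NG,\qquad\|G\|\le2,\qquad\|Y\|\le K,\qquad\|X\|\le K+2.
\end{equation}
Let $h\in\HH^m$ be a unit vector. The numbers $\|C^{k_i}h\|^2$ decrease and lie in $[0,1]$. So for some $i<J$,
\begin{equation}\label{pigeon}
\|C^{k_i}h\|^2-\|C^{k_{i+1}}h\|^2\le\delta.
\end{equation}
Write $k,k',l,R$ for $k_i,k_{i+1},l_i,R_i$. We estimate the two terms of
\[
\|Xh\|^2=\|C^kXh\|^2+\|Q_k^{1/2}Xh\|^2
\]
separately. Below, $O(\delta)$ denotes a quantity bounded by $\delta$ times a constant that depends only on $K$.

The first term is controlled by $\Omega_0$. By \eqref{bineq} and the choice of $k_0$,
\[
\|C^kXh\|^2=\|Xb(C)C^kh\|^2+\|D_{b(C)}C^kXh\|^2\le\|C^kh\|^2+O(\delta).
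\]

The second term is controlled by $F$. By (a) and \eqref{XY}, $\|Q_k^{1/2}(X-Y)\|\le2\delta$. By (b), $I-R=C^lC^{*l}(I-R)$, and therefore
\[
\|Q_k^{1/2}Y(I-R)\|=\|Q_k^{1/2}C^lYC^{*l}(I-R)\|\le K\delta.
\]
Using $Q_k\le Q$, and then Lemma \ref{stable} for the $\E$-contraction $W$, we obtain
\[
\|Q_k^{1/2}Xh\|^2\le\|Q^{1/2}YRh\|^2+O(\delta)\le\|Q^{1/2}Rh\|^2+K_m(W)^2-1+O(\delta).
\]
By (b) and (c), $\|Q^{1/2}Rh\|\le\|Q_{k'}^{1/2}h\|+2\delta$. Also $\|Q_{k'}^{1/2}h\|^2=1-\|C^{k'}h\|^2$. Adding the two estimates and using \eqref{pigeon} gives
\[
\|Xh\|^2\le K_m(W)^2+\|C^kh\|^2-\|C^{k'}h\|^2+O(\delta)\le K_m(W)^2+O(\delta).
\]
No choice in Step 1 depended on $m$, and $K_m(W)\ge1$. For small $\delta$ this proves \eqref{mainineq}, in view of \eqref{VB}.\\

\noindent\textbf{Step 3. Distinguished curves.} Suppose that every $\HH_\beta(T)$ is zero. By Lemma \ref{faces}(3), the curve found for $T$ is a distinguished curve together with finitely many boundary discs. The inequality extends to $M_m(A(\E))$ by continuity. Apply it to $e_kP$, with $e_k$ as in Lemma \ref{faces}(2), and let $k\to\infty$. This removes one of the discs, and repeating the argument removes all of them.

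Conversely, suppose that the inequality holds on a distinguished curve $\Omega$, and let $\Delta_\beta$ be a boundary disc. Then $\Omega\cap\Delta_\beta$ is a finite subset of $b\E$. Choose a non-zero polynomial $q(x_3)$ that vanishes on this set and has all its zeros on $\T$. On $\HH_\beta(T)$ we have
\[
\|q(T_3)\|\le(1+\eps)\|qg_\beta^k\|_\Omega\longrightarrow0.
\]
Since $T_3$ has no unimodular eigenvalue, $\HH_\beta(T)=0$.

Finally, suppose that $\HH_\beta(T)\ne0$. The defect space of $T_3$ on this summand is non-zero, and by \eqref{facerel} the fundamental operators act on it as the scalars $\beta_1$ and $\beta_2$. Hence $\omega(A_1+zA_2)=1$ for some $z\in\T$.
\end{proof}

We next remove the condition on the powers of $T_3$. Let
\[
\HH_\iso=\{h\in\HH:\ \|T_3^kh\|=\|h\|\text{ for all }k\}=\{h:|h|_0=0\}.
\]
By Lemma \ref{stable}, this subspace is invariant under $T$. The restriction $T_\iso$ is an $\E$-isometry. Its spectrum is unrestricted even when $D_{T_3}=0$, so it has to appear in any general inequality.

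\begin{thm}\label{general}
Let $T$ be an $\E$-contraction with $\dim\mathcal D_{T_3}<\infty$, and let $\eps>0$. There is a pencil curve $\Omega$ such that
\begin{equation}\label{genineq}
\|P(T)\|\le\max\big\{(1+\eps)\|P\|_\Omega,\ \|P(T_\iso)\|\big\}
\end{equation}
for all scalar polynomials $P$, and for all $P\in M_m(\PP)$ whenever $K_m(T)=1$. The last term can be omitted if $\HH_\iso=0$, or if $T_3$ is completely non-unitary and $\dim\mathcal D_{T_3^*}<\infty$. If every $\HH_\beta(T)$ is zero, then $\Omega$ can be chosen distinguished.
\end{thm}

\begin{proof}
By Lemma \ref{stable}, $T$ induces an $\E$-contraction $T^{(0)}$ on the Hausdorff completion of $(\HH,|\cdot|_0)$, and $K_m(T^{(0)})=1$ whenever $K_m(T)=1$. We have
\[
|T_3^kh|_0\to0,\qquad|h|_0^2-|T_3h|_0^2=\|D_{T_3}h\|^2.
\]
So Theorem \ref{main} applies to $T^{(0)}$, whose defect is at most that of $T$. Let $\Omega=\Omega_B$ be the curve it provides. By \eqref{Sigma},
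\[
\|P(T)\|\le\max\{\|P(T^{(0)})\|,\ \|P\|_\Sigma\}.
\]
It remains to estimate $P(\xi)$ for $\xi\in\Sigma\setminus\Omega$. Such a point is not in $Z_B$, so there is $q\in\PP$ that vanishes on $Z_B$ and has $q(\xi)=1$. Then $q(T^{(0)})=0$, which means that $q(T)\HH\subseteq\HH_\iso$. For $p\in\PP$ and $k\ge1$, \eqref{Sigma} gives
\[
|p(\xi)|^k\le\|p(T)^kq(T)\|\le\|p(T_\iso)\|^k\,\|q(T)\|.
\]
Thus $|p(\xi)|\le\|p(T_\iso)\|$. Taking $p=\langle Pu,v\rangle$ with unit vectors $u,v$ shows that $\|P(\xi)\|\le\|P(T_\iso)\|$. This proves \eqref{genineq}.

Suppose that $T_3$ is completely non-unitary, so that $T_3|_{\HH_\iso}$ is a shift. If $h\in\HH_\iso$ and $D_{T_3^*}h=0$, then $T_3^*h\in\HH_\iso$ and $h=T_3T_3^*h\in T_3\HH_\iso$. Hence the multiplicity of this shift is at most $\dim\mathcal D_{T_3^*}$. When this is finite, $T_\iso$ is unitarily equivalent to some $V_{B'}$, and we add $\Omega_{B'}$ to $\Omega$.

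Boundary discs are removed as in Step 3 of the preceding proof.
\end{proof}

\begin{rem}
Finite rank cannot be weakened to membership in a Schatten class. Take a diagonal triple whose eigenvalues form a Zariski dense sequence in $\E$, with third coordinates tending rapidly to $\T$. Then $T_3^k\to0$ strongly and $D_{T_3}$ is in any prescribed Schatten class. But no non-zero polynomial annihilates $T$, so no inequality holds on a curve with any constant.
\end{rem}

\section{Von Neumann's inequality with constant one}

\noindent We begin with two cases in which the factor $1+\eps$ can be dropped. The use of complex geodesics for $2\times2$ matrices goes back to Agler \cite{agler}. We need the theorem of Edigarian, Kosi\'nski and Zwonek \cite[Theorem 1]{EKZ}: any two points of $\E$ lie in the image of a holomorphic map $\gamma:\D\to\E$ that has a holomorphic left inverse $f:\E\to\D$. Since $\E$ is taut, a normal families argument also gives such a disc through a given point in a given direction.

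\begin{thm}\label{ranktwo}
Let $T$ be an $\E$-contraction with $\dim\mathcal D_{T_3}\le2$. There is a pencil curve $\Omega$ such that \eqref{genineq} holds with $\eps=0$ for all matrix-valued polynomials.
\end{thm}

\begin{proof}
By the proof of Theorem \ref{general}, we may assume that $T_3^k\to0$ strongly. We use the notation of section 4 and work with $W$. If $[\varphi,\psi]=0$, then \eqref{comm} holds and $W$ is a compression of $V_A$. This is the case treated in \cite{pal}.

Otherwise $n=2$. On $\T$ we have $[\varphi,\psi]=z[\varphi,\varphi^*]$, and $[\varphi,\varphi^*]$ is self-adjoint with trace zero. So $d=\det[\varphi,\psi]$ is a non-zero polynomial of degree at most four, and $z^{-2}d$ is real on $\T$. Hence $d$ has at most two zeros in $\D$. By the Smith normal form, the number of these zeros is the codimension of the closure of $[\varphi,\psi]H^2(\C^2)$. Now \eqref{commutator} gives $\dim\HH\le2$.

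If $W$ is diagonal, two discs $\Delta_\beta$ suffice. If $W$ has an eigenvalue in $\partial\E$, then by Lemma \ref{faces}(1) either it is diagonal or a single boundary disc suffices. So we may assume that
\[
W_i=\begin{pmatrix}a_i&v_i\\0&a_i'\end{pmatrix},\qquad a,a'\in\E,\quad v\ne0.
\]
Choose $\gamma$ and $f$ as above, where $\gamma$ passes through $a$ and $a'$, or through $a$ in the direction $v$ if $a=a'$. Then $S=f(W)$ is a contraction with spectrum in $\D$, and $W=\gamma(S)$.

Use the inner--outer factorization to write $\gamma_1\gamma_2-\gamma_3=g_1g_2$ with $g_i\in H^\infty$ and $|g_1|=|g_2|$ on $\T$. The function
\[
\Gamma=\begin{pmatrix}\gamma_1&g_1\\g_2&\gamma_2\end{pmatrix}
\]
satisfies $\pi\circ\Gamma=\gamma$. On $\T$ it is conjugate, by a diagonal unitary, to a symmetric matrix with image in $\Eb$. So it is a Schur function. By matrix Nevanlinna--Pick interpolation, there is a rational inner function $\tilde\Gamma$ that agrees with $\Gamma$ at the eigenvalues of $S$, counted with multiplicity. Then $\tilde\gamma=\pi\circ\tilde\Gamma$ is an inner disc and $W=\tilde\gamma(S)$. Von Neumann's inequality for $S$ gives $\|P(W)\|\le\|P\circ\tilde\gamma\|_\D$.
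\end{proof}

\begin{prop}
Let $T$ be an $\E$-contraction of matrices, let $0<r<1$, and put $R=(rT_1,rT_2,r^2T_3)$. There is a distinguished pencil curve $\Omega$ such that $\|p(R)\|\le\|p\|_\Omega$ for all $p\in\PP$.
\end{prop}

\begin{proof}
Let $\mathcal I$ consist of the polynomials that vanish at $0$ and annihilate $R$. Apply Proposition \ref{interp} with $1+\eps=1/r$, and enlarge $\Omega$ so that it contains $0$. If $F(0)=0$, the Schwarz lemma gives $\|F(R)\|\le\sup_{x\in\E}|F(r\cdot x)|\le r\|F\|_\E$. Hence $\|p(R)\|\le\|p\|_\Omega$ whenever $p(0)=0$.

If $\|p\|_\Omega<1$, apply this to polynomials in $p$ that approximate $(p-p(0))/(1-\overline{p(0)}p)$. Inverting the M\"obius map gives $\|p(R)\|\le1$. The eigenvalues of $R$ lie in $\E$, so boundary discs can be removed as before.
\end{proof}

We now show that the constant one fails as soon as the defect is three. In the rest of the paper, an \emph{algebraic curve} is any algebraic subset $Z\subseteq\C^3$ of dimension at most one. We call it a \emph{spectral set} for $T$ if $\|p(T)\|\le\|p\|_{Z\cap\Eb}$ for all $p\in\PP$. The next triple is of the type introduced by Parrott \cite{parrott}. The construction of an extremal function as a fixed point is modelled on \cite{EKZ}.

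\begin{thm}\label{three}
Let $E_{ij}$ be the $3\times3$ matrix units. The triple
\[
T_1=\frac{\sqrt5}3E_{21},\qquad T_2=0,\qquad T_3=\frac14\big(I+\sqrt5E_{31}\big)
\]
is an $\E$-contraction with $\|T_3\|<1$. No algebraic curve is a spectral set for it.
\end{thm}

\begin{proof}
Let $a=(0,0,\frac14)$. For $f\in A(\E)$,
\[
f(T)=f(a)I+\tfrac{\sqrt5}3\,\partial_1f(a)E_{21}+\tfrac{\sqrt5}4\,\partial_3f(a)E_{31}.
\]
Consider the vectors
\begin{equation}\label{vectors}
v=\big(\tfrac{\sqrt5}3s,\ 0,\ \tfrac{\sqrt5}4t\big),\qquad|s|^2+|t|^2=1.
\end{equation}
We have $\max_v|\partial_vf(a)|\le\|f(T)\|$, with equality if $f(a)=0$.\\

\noindent\textbf{Step 1. $T$ is an $\E$-contraction.} For $v$ as in \eqref{vectors}, put $\alpha=4\sqrt5s/9$ and $\eta=\sqrt5t/3$. Then
\[
|\alpha|+|\eta|^2=1-\tfrac19\big(\sqrt5|s|-2\big)^2\le1.
\]
The map
\[
\gamma(\lambda)=\Big(\frac{3\alpha\lambda}{(2+\eta\lambda)^2},\ 0,\ \Big(\frac{1+2\eta\lambda}{2+\eta\lambda}\Big)^2\Big)
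\]
satisfies $|\gamma_1|+|\gamma_3|<1$ on $\D$, because $|2+\eta\lambda|^2-|1+2\eta\lambda|^2=3(1-|\eta\lambda|^2)$. So it takes values in $\E$. Also $\gamma(0)=a$ and $\gamma'(0)=v$. By the Schwarz lemma, $\|f(T)\|\le\|f\|_\E$ whenever $f(a)=0$. Composing with M\"obius maps removes this restriction.\\

\noindent\textbf{Step 2. A family of surfaces.} Suppose that an algebraic curve $Z$ is a spectral set for $T$. Let $\tau=9/16$. For $w\in\T$, let $Y_w$ be the surface
\[
25(x_3-x_1x_2)=4(1+x_3+\tau\bar wx_1+\tau wx_2)^2.
\]
A point that lies on infinitely many $Y_w$ satisfies $x_1=x_2=0$ and $25x_3=4(1+x_3)^2$. So an irreducible curve is contained in only finitely many $Y_w$, and we can choose $w$ such that $Z\cap Y_w$ is finite.

The vector $(2w/3,0,1/4)$ is of the form \eqref{vectors}. Apply the automorphism $x\mapsto(\bar wx_1,wx_2,x_3)$ of $\E$, which fixes $a$. We may then assume that $Z\cap Y_1$ is finite and that $|\partial_vp(a)|\le\|p\|_{Z\cap\Eb}$ for $v=(2/3,0,1/4)$. By the Hahn--Banach theorem there is a measure $\mu$ on $Z\cap\Eb$ with
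\begin{equation}\label{mu}
\|\mu\|\le1,\qquad\int g\,d\mu=\partial_vg(a)\quad(g\in A(\E)).
\end{equation}
We shall prove that $\mu$ is carried by $Y_1$. This contradicts \eqref{mu}, since some polynomial vanishes on the finite set $Z\cap Y_1$ and has a non-zero derivative at $a$ in the direction $v$.\\

\noindent\textbf{Step 3. An extremal function.} Put $\theta(\lambda)=(\lambda+\tau)/(1+\tau\lambda)$ and
\[
\phi_x(\lambda)=\frac{x_1+x_3\theta(\lambda)}{1+x_2\theta(\lambda)}.
\]
This is the linear fractional map with matrix
\[
M(x)=\begin{pmatrix}x_3&x_1\\x_2&1\end{pmatrix}\begin{pmatrix}1&\tau\\\tau&1\end{pmatrix}.
\]
For $x\in\E$ it maps $\overline\D$ into $\D$, by the definition of $\E$. So it has a unique fixed point $f(x)\in\D$, with multiplier $\kappa(x)=\phi_x'(f(x))\in\D$. Both depend holomorphically on $x$. The vector $(f,1)^t$ is an eigenvector of $M$. If $\Lambda$ is its eigenvalue, then the other eigenvalue is $\kappa\Lambda$. Hence
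\begin{equation}\label{trdet}
(1+\kappa)^2\det M=\kappa\,(\tr M)^2,
\end{equation}
where $\det M=(1-\tau^2)(x_3-x_1x_2)$ and $\tr M=1+x_3+\tau(x_1+x_2)$. Direct computation gives
\[
f(a)=\tfrac16,\qquad\theta(\tfrac16)=\tfrac23,\qquad\kappa(a)=\tfrac17,\qquad\partial_vf(a)=\frac{\frac23+\frac14\cdot\frac23}{1-\frac17}=\frac{35}{36}.
\]
So $F=(6f-1)/(6-f)$ maps $\E$ into $\D$, and $\partial_vF(a)=1$. With $\kappa=1/7$, equation \eqref{trdet} is the equation of $Y_1$.\\

\noindent\textbf{Step 4. The support of $\mu$.} For $\rho<1$ write $F_\rho(x)=F(\rho\cdot x)$, and define $f_\rho$ and $\kappa_\rho$ in the same way. By \eqref{mu}, $\int F_\rho\,d\mu\to1$ as $\rho\uparrow1$. Hence $F_\rho\mu\to|\mu|$ in norm. Along a sequence of values of $\rho$, it follows that $|f_\rho|\to1$ almost everywhere with respect to $|\mu|$.

If $x\in\Eb$ and $M(x)$ is nilpotent, then $x_3=x_1x_2$ and $x_2\theta(x_1)=-1$. So $|x_1|=|x_2|=1$, and $x\in Y_1$. There are only finitely many such points $\xi$ in $Z$. Each is a peak point for $(1+\bar\xi_1x_1)(1+\bar\xi_2x_2)/4$. Applying \eqref{mu} to high powers of this function gives $\mu(\{\xi\})=0$.

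Now let $x$ be a point at which $|f_\rho(x)|\to1$ and $M(x)$ is not nilpotent. Let $(\zeta,\kappa_0)$ be a cluster point of $(f_\rho(x),\kappa_\rho(x))$. Then $M(x)$ has eigenvalues $\Lambda_0$ and $\kappa_0\Lambda_0$, and $(\zeta,1)^t$ is an eigenvector for $\Lambda_0$. So $\Lambda_0\neq0$. Thus $\phi_x$ is holomorphic at $\zeta\in\T$, fixes $\zeta$, and has derivative $\kappa_0$ there. Since $|\phi_x|\le1$ on $\T$ near $\zeta$, the number $\kappa_0$ is real. We conclude that $\operatorname{Im}\kappa_\rho\to0$ almost everywhere.

By \eqref{mu}, $\int F_\rho\,(\kappa_\rho-\kappa_\rho(a))^2\,d\mu=0$. Therefore $\int(\kappa_\rho-\frac17)^2\,d|\mu|\to0$. As the imaginary parts tend to zero boundedly, $\kappa_\rho\to\frac17$ in $L^2(|\mu|)$. Passing to the limit in \eqref{trdet} shows that $\mu$ is carried by $Y_1$.
\end{proof}

One might hope that the constant one is restored when $T$ has a dilation. Our last result shows that it is not. We force every candidate curve to contain an arc of a transcendental graph.

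\begin{thm}\label{dilatable}
There is a commuting triple $T$ of matrices, with joint spectrum in $\E$ and with $T_3$ nilpotent, that dilates to an $\E$-unitary but has no algebraic curve as a spectral set.
\end{thm}

\begin{proof}
We use the coordinates $(\zeta,z)$ on $b\E$ from Theorem \ref{awythm}. For a measure $\nu$ on $b\E$, let $\nu_k$ be the image of $z^k\nu$ under the map $(\zeta,z)\mapsto\zeta$. The restrictions of holomorphic polynomials to $b\E$ are spanned by the functions $\zeta^a\bar\zeta^bz^j$ with $a\ge0$ and $0\le b\le j$.

Let $c_1=-1/6$ and $c_2=1/6$. Let $\Gamma_i$ be the positively oriented circle with centre $c_i$ and radius $1/2$, and let $O_i$ be its exterior in the Riemann sphere. The circles cross at two points $\zeta_\pm$. The map $(\zeta-\zeta_+)/(\zeta-\zeta_-)$ takes $O=O_1\cup O_2$ onto a sector of opening $\vartheta=\pi+2\arcsin\frac13$. Since $2\cos\vartheta=-14/9$ is not an algebraic integer, $\vartheta/\pi$ is irrational.

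Let $F:O\to\D$ be a Riemann map with $F(\infty)=0$. It is a M\"obius transform of the power $\pi/\vartheta$ of the preceding map, so it is not algebraic. It is continuous on $\overline O$, and unimodular on the arc $\Gamma_0$ of $\Gamma_1$ that lies inside $\Gamma_2$.\\

\noindent\textbf{Step 1. The triple.} Put $\rho(\zeta)=(\zeta^2-\frac1{36})^{-4}$, $s_1=1$ and $s_2=-1$. Define $\sigma$ on $\Gamma_1\cup\Gamma_2$ by
\[
\bar\sigma\,|\rho|\,|d\zeta|=s_i\,\rho F\,d\zeta\quad\text{on }\Gamma_i.
\]
Then $|\sigma|=|F|\le1$. Over the point $\zeta$, place the probability measure on $\T$ whose $k$-th moment, for $k\ge0$, is $\sigma(\zeta)^{k/5}$ if $5$ divides $k$ and zero otherwise. This is the lift under $z\mapsto z^5$ of a Poisson measure or a point mass. Integrating against $|\rho|\,|d\zeta|$ gives a positive measure $\nu$ on $S=\{(\zeta,z):\zeta\in\Gamma_1\cup\Gamma_2\}$ such that
\[
\nu_{5j}=\sigma^j|\rho|\,|d\zeta|\quad(j\ge0),\qquad\nu_{-5}=s_i\rho F\,d\zeta\ \text{ on }\Gamma_i,\qquad\nu_k=0\quad(5\nmid k).
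\]

We claim that the functional $L(p)=\int p\,\bar z^5\,d\nu$ annihilates the ideal
\[
\mathcal I=\big((x_1^2-\tfrac1{36})^{25},\ x_2^{25},\ x_3^{25}\big).
\]
We have $L(x_1^ax_2^bx_3^d)=\int\zeta^a\bar\zeta^b\,d\nu_k$, where $k=b+d-5$. If $k=-5$ this is zero, because both circles can be deformed to the same large circle.

Let $k=5j$ with $j\ge0$, so that $b\le5j+5$. On $\Gamma_i$ write $\zeta=c_i+u/2$. Let $u_0=\pm2/3$ correspond to the other centre, and put $B=(u-u_0)/(1-u_0u)$. Then
\[
|\rho|=\frac{256\,u^2}{(u-u_0)^2(1-u_0u)^2},\qquad\sigma=-\sqrt{-1}\,s_i\,u^5B^2\bar F.
\]
As a function of $u\in\T$, $\bar F$ belongs to $uH^\infty$. Hence $\sigma^j|\rho|\in u^{6j+2}H^\infty$ for $j\ge1$. The integral therefore vanishes when $6j+2>5j+5$, that is, when $b+d\ge25$. For $j\le3$ we have $b\le20$, and the integral vanishes after we insert the factor $(\zeta^2-\frac1{36})^{25}$, which is a multiple of $u^{25}(u-u_0)^{25}$. This proves the claim.

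Let $H^2(\nu)$ be the closure of $\PP$ in $L^2(\nu)$. Let $T$ be the compression of the coordinate multiplications to the finite-dimensional space $\HH=H^2(\nu)\ominus\overline{\mathcal I}$. Then $T$ dilates to an $\E$-unitary and is annihilated by $\mathcal I$. So $T_3$ is nilpotent and the joint spectrum lies in $\{(\pm\frac16,0,0)\}$. The claim says that $x_3^5\in\HH$. Therefore
\begin{equation}\label{Lbound}
|L(p)|=|\langle p(T)P_\HH1,x_3^5\rangle|\le\|\nu\|\,\|p(T)\|.
\end{equation}

\noindent\textbf{Step 2. A competing measure.} Suppose that an algebraic curve $Z$ is a spectral set for $T$. By \eqref{Lbound}, $L$ is represented by a measure $\mu$ on $Z\cap\Eb$ with $\|\mu\|\le\|\nu\|$.

Put $q_i=|\zeta-c_i|^2-\frac14$. For small $\delta>0$, the function $z^4(1-\delta q_1^2q_2^2)$ is the restriction to $b\E$ of a polynomial $g$ with $\|g\|_\E\le1$. The polynomial $x_3g$ has modulus less than one on $\Eb\setminus S$ and equals $z^5$ on $S$. Since $L(x_3g)=\|\nu\|$, we must have $\mu=\bar z^5\nu'$, where $\nu'$ is a positive measure on $Z\cap S$. The real measure $\eta=\nu'-\nu$ satisfies
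\begin{equation}\label{eta}
\int\zeta^a\bar\zeta^b\,d\eta_k=0\qquad(a\ge0,\ 0\le b\le k+5).
\end{equation}

\noindent\textbf{Step 3. Rigidity.} By \eqref{eta}, $q_2\eta_0$ is a real measure on $\Gamma_1$ that annihilates all polynomials in $\zeta$. So it is zero, and likewise $q_1\eta_0=0$. Thus $\eta_0$ is carried by $\{\zeta_+,\zeta_-\}$, and \eqref{eta} forces $\eta_0=0$.

It follows that $|\nu'_{-5}|\le\nu'_0=|\rho|\,|d\zeta|$. Hence $\eta_{-5}=y_i\,d\zeta$ on $\Gamma_i$, with $y_i$ bounded. Conjugating \eqref{eta} for $k=5$ shows that $\eta_{-5}$ annihilates $\bar\zeta^a\zeta^b$ for $a\ge0$ and $0\le b\le10$. So the measure $q_2y_1\,d\zeta$ on $\Gamma_1$ annihilates $(\zeta-c_1)^l$ for every integer $l\le9$. This means that $q_2y_1\in H^\infty(O_1)$ and $q_2y_1=O(\zeta^{-11})$ at infinity.

On $\Gamma_1$, the function $q_2$ is a constant multiple of $(\zeta-\zeta_+)(\zeta-\zeta_-)/(\zeta-c_1)$. Since $y_1$ is bounded on $\Gamma_1$, Smirnov's maximum principle gives $y_1\in H^\infty(O_1)$, with $y_1=O(\zeta^{-12})$. The same holds for $y_2$ on $O_2$.

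By \eqref{eta} for $k=-5$, all Laurent coefficients of $y_1+y_2$ at infinity vanish. As $O_1\cap O_2$ is connected, the functions $s_iy_i$ define one holomorphic function $y$ on $O$. The function $G=F+y/\rho$ is bounded on each $O_i$, and $\nu'_{-5}=s_i\rho G\,d\zeta$ on $\Gamma_i$. Therefore $|G|\le1$ almost everywhere on both circles, and hence on $O$. But $G-F=O(\zeta^{-4})$, and $F$ is a Riemann map. The Schwarz lemma gives $G=F$.

We have shown that $\nu'_5=\sigma\nu'_0$. Since $|\sigma|=1$ on $\Gamma_0$, this implies
\[
\int_{\{\zeta\in\Gamma_0\}}|z^5-\sigma(\zeta)|^2\,d\nu'=0.
\]
So for almost every $\zeta\in\Gamma_0$, the point $(\zeta,\sigma(\zeta))$ lies in the image of $Z$ under $x\mapsto(x_1,x_3^5)$. That image is contained in a plane algebraic curve. On $\Gamma_0$, the function $1/\sigma=\bar\sigma$ is $F$ times a non-zero rational function. Hence $F$ is algebraic, which is a contradiction.
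\end{proof}

Thus, for the triples in Theorem \ref{main}, the infimum over all curves of the best constant at level $m$ is $K_m(T)$, and this infimum need not be attained. The pairs $(B_1,B_2)$ of a fixed order form a compact set, on which $\|P(V_B)\|$ is continuous. So for the last two examples the order of the pencil curve must tend to infinity as $\eps\to0$. Our proof does not bound this order in terms of $\eps$ and $\dim\mathcal D_{T_3}$ alone, and we do not know whether such a bound exists.

\end{document}
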